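\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Liouville theorems for nonsymmetric couplings]{Liouville theorems for
Schr\"odinger and \\ Lotka--Volterra systems with nonsymmetric coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Nonnegative solutions to the system $-d_i\Delta u_i=u_i\sum_j b_{ij}u_j^q$ in $\R^N$
are analyzed for any number of components, without assuming that the coupling is
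symmetric or cooperative. For $(N-2)q\le 2$ and $b_{ii}\ge 0$, it is shown that zero is
the only solution for all diffusion coefficients if and only if the matrix $(b_{ij})$
is strictly semimonotone. A weighted sum of logarithms replaces the missing
variational structure. The range of exponents is optimal for this class of matrices,
and the optimal range in the half-space is $(N-1)q\le 2$. In particular, and in
contrast to the symmetric case, a cubic system in three dimensions may have no
nontrivial entire solution but a bounded positive solution in the half-space with zero
boundary values. The two thresholds also characterize the validity of a priori bounds
for the Neumann and Dirichlet problems.
\end{abstract}

\maketitle


\section{Introduction}

Elliptic systems with power-type couplings describe standing waves in mixtures of
Bose--Einstein condensates and in nonlinear optics as well as steady states of
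interacting populations; see the references in \cite{MSS14,TTVW11}. A priori bounds
for their solutions are usually derived by the rescaling method of \cite{GiSp81}. This
method requires Liouville theorems, which exclude nontrivial solutions to the limit
system in the whole space and in a half-space. For more than two components, sharp
theorems of this kind are available when the coupling is cooperative or symmetric.
Population models often have neither property, since the coefficients of a
predator--prey pair have opposite signs. In this paper, we identify the optimal
condition on a general coupling matrix and the optimal ranges of exponents under
this condition.

We consider the equations
\begin{equation}\label{1.eq}
  -d_i\Delta u_i = u_i\sum_{j=1}^m b_{ij}u_j^q, \quad u_i\ge 0,\quad i=1,\ldots,m,
\end{equation}
either in $\R^N$ or in the half-space $\R^N_+=\{x\in\R^N:x_N>0\}$ with the boundary
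conditions
\begin{equation}\label{1.bc}
  u_i=0\quad\mbox{on }\pa\R^N_+,\quad i=1,\ldots,m.
\end{equation}
The coupling matrix $B=(b_{ij})$ has real entries. The exponent $q=2$ gives the cubic
Schr\"odinger system and $q=1$ the Lotka--Volterra system. A single equation with
$b_{11}>0$ has no positive solution in $\R^N$ exactly in the Sobolev-subcritical range
$(N-2)q<4$ \cite{GiSp81a}.

Cooperative systems can be treated by the method of moving spheres \cite{ReZo00}.
For symmetric matrices with $b_{ii}\ge 0$, the relevant notion is strict copositivity,
\begin{equation}\label{1.cop}
  z^TBz>0\quad\mbox{for all }z\ge 0,\ z\neq 0.
\end{equation}
Tavares, Terracini, Verzini, and Weth \cite{TTVW11} showed that \eqref{1.cop} is
necessary for the Liouville property of the cubic system if $N\le 3$, and that it is
sufficient if $N\le 2$ or $m=2$ (also see \cite{DWW10}). The three-dimensional case was
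treated by Quittner and Souplet \cite{QuSo12} and Souplet \cite{Sou12} by means of
Rellich--Pohozaev identities, and the half-space problem was reduced to the
whole-space problem by Dancer and Weth \cite{DaWe12}. We refer to
\cite[Section 1.2]{QuSo24} for a survey and to \cite{BiYa26} for recent work on the
sharpness of the exponent in a competitive system.

The main difficulty for a general matrix is that \eqref{1.eq} has neither a comparison
principle nor an energy. Some earlier arguments do not need these properties. For two
components with $b_{12},b_{21}>0$ and $b_{11},b_{22}\le 0$, one can prove that the
components are proportional \cite{MSS14}. The test-function argument of \cite{TTVW11}
does not rely on symmetry, but it is limited to $N\le 2$. Finally, a linear combination
of the components is a supersolution to a scalar equation if there exist $\mu_i>0$
such that
\begin{equation}\label{1.cub}
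  \sum_{i,j=1}^m\mu_ib_{ij}z_iz_j^q>0\quad\mbox{for all }z\ge 0,\ z\neq 0.
\end{equation}
For $q=2$, this condition is stronger than necessary even for symmetric matrices
\cite{TTVW11}.

Our starting point is to combine the logarithms of the components instead of the
components themselves. If $u$ is a positive solution, $\pi_i\ge 0$, and the numbers
$\theta_i=\pi_id_i$ add up to one, the function $v$ defined by
$\log v=\sum_i\theta_i\log u_i$ satisfies
\begin{equation}\label{1.log}
  -\frac{\Delta v}{v} = \sum_{i=1}^m\theta_i|\na\log u_i-\na\log v|^2
  + \sum_{j=1}^m\bigg(\sum_{i=1}^m\pi_ib_{ij}\bigg)u_j^q.
\end{equation}
Only the weighted column sums of $B$ appear in this identity. They can be made
positive, for $B$ and for all its principal submatrices, precisely when $B$ is
{\em strictly semimonotone}:
\begin{equation}\label{1.ssm}
  \mbox{for every }z\ge 0,\ z\neq 0,\mbox{ there exists }i\mbox{ such that }
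  z_i>0\mbox{ and }(Bz)_i>0.
\end{equation}
This class of matrices is well known in linear complementarity theory. Condition
\eqref{1.cop} implies \eqref{1.ssm}, and both are equivalent for symmetric matrices
\cite[Section 3.9]{CPS92}.

As an example, take a cycle of three predator--prey pairs: $b_{ii}=1$,
$b_{i,i+1}=-\alpha$, and $b_{i+1,i}=\beta$ with $\alpha,\beta>0$ and indices modulo $3$.
The system is not cooperative and cannot be symmetrized by scaling. Condition
\eqref{1.ssm} is equivalent to $\alpha<1+\beta$, so it holds whenever $\alpha=\beta$.
On the other hand, \eqref{1.cub} fails for $q=2$ and $\alpha=\beta\ge 9/2$. Indeed,
averaging over cyclic permutations, we may assume that $\mu_i=1$, and then the sum
equals $9/8-\alpha/4$ at $z=(1/2,1,0)$.

Weighted sums of logarithms are classical Lyapunov functions for Lotka--Volterra
equations \cite{HoSi98}, and they were used in \cite{CJW22} to remove a symmetry
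condition from a cross-diffusion system. Products of components appear as
supersolutions in the theory of Lane--Emden systems \cite{BuMa02}. Once \eqref{1.log}
is at hand, the nonexistence proof is short. Most of our work is needed to show that
neither the matrix condition nor the exponents obtained in this way can be improved.

Our assumptions are as follows:
\begin{itemize}
\item[(A1)] Parameters: $m,N\in\N$, $q>0$, and $d_1,\ldots,d_m>0$.
\item[(A2)] Coupling: $B\in\R^{m\times m}$ satisfies \eqref{1.ssm}.
\end{itemize}
Solutions to \eqref{1.eq} are classical and continuous up to the boundary. No growth
condition is imposed at infinity.

\subsection*{Notation}

Inequalities between vectors hold componentwise, and $u^q=(u_1^q,\ldots,u_m^q)$.
For a nonempty index set $I$, we write $B_I=(b_{ij})_{i,j\in I}$ and
$z_I=(z_i)_{i\in I}$. The open ball in $\R^N$ with center $y$ and radius $r$ is
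$D_r(y)$. The letters $c$ and $C$ denote generic positive constants.

We begin with the characterization of the Liouville property.

\begin{theorem}[Liouville property]\label{thm.liou}
Let Assumption (A1) hold and let $(N-2)q\le 2$.
\begin{itemize}
\item[(i)] If Assumption (A2) holds, then $u=0$ is the only solution to \eqref{1.eq}
in $\R^N$. If in addition $(N-1)q\le 2$, then $u=0$ is the only solution in $\R^N_+$.
\item[(ii)] If Assumption (A2) fails and $b_{ii}\ge 0$ for all $i$, then there is a
choice of $d_1,\ldots,d_m>0$ for which \eqref{1.eq} has a nontrivial bounded solution
in $\R^N$.
\end{itemize}
\end{theorem}

The whole-space statement covers cubic systems for $N\le 3$ and Lotka--Volterra systems
for $N\le 4$. For symmetric matrices, it gives a proof of the three-dimensional cubic
result that needs no Pohozaev identity. Part (i) does not use the boundary conditions
\eqref{1.bc}. The sign condition in part (ii) cannot be dropped, since
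$\Delta u=u^{1+q}$ has no positive entire solution. In the symmetric case, the
solutions in part (ii) are found by a minimax argument \cite{TTVW11}. We obtain them
instead from a shadow limit in the sense of \cite{Nis82}, in which all but one of the
diffusion coefficients are large. We do not claim that they exist for every choice
of $d_i$.

Both restrictions on $q$ are necessary, even for strictly copositive matrices.

\begin{theorem}[Optimality of the exponents]\label{thm.opt}
Let $d_i=1$ for all $i$.
\begin{itemize}
\item[(i)] If $(N-2)q>2$, there exists $B\in\R^{2\times 2}$ satisfying \eqref{1.cop}
such that \eqref{1.eq} has a bounded positive solution in $\R^N$.
\item[(ii)] If $(N-1)q>2$, there exist $m\in\N$ and $B\in\R^{m\times m}$ satisfying
\eqref{1.cop} such that \eqref{1.eq}--\eqref{1.bc} has a solution
$u\in C^2(\overline{\R^N_+};\R^m)$ with
$$
  \frac{c\,x_N}{(1+|x|^2)^{N/2}}\le u_i(x)\le\frac{C\,x_N}{(1+|x|^2)^{N/2}},
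  \quad i=1,\ldots,m.
$$
\end{itemize}
\end{theorem}

For $N=3$ and $q=2$, Theorems \ref{thm.liou} and \ref{thm.opt} yield a cubic system
that has no nontrivial solution in $\R^3$ (and hence none in $\R^2$ or $\R$) but a
bounded positive solution in $\R^3_+$. Thus, the reduction principle of \cite{DaWe12}
is false without symmetry.

The example in part (i) is explicit. The proof of part (ii) is more delicate, and it
does not give the value of $m$. We treat the entries of $B$ as unknowns. Starting from
$N+2$ components, we add further components one at a time. Each of them is a principal
eigenfunction whose potential is a linear combination of the $q$th powers of its
predecessors. The main step is to show that these powers span a dense set of potentials
(Lemma \ref{lem.dense}); it combines a concentration argument with unique continuation.
The added components can therefore reproduce the potentials of the first $N+2$
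components to any accuracy, and Schauder's theorem gives an exact solution. The
resulting matrix has a positive diagonal and nonnegative entries above the diagonal,
which is enough to obtain \eqref{1.cop}.

Our last result concerns the problem
\begin{equation}\label{1.bvp}
  -d_i\Delta u_i = u_i\bigg(a_i(x)+\sum_{j=1}^m b_{ij}u_j^q\bigg), \quad
  u_i\ge 0\quad\mbox{in }\Omega,\quad i=1,\ldots,m,
\end{equation}
in a smooth bounded domain $\Omega\subset\R^N$, with homogeneous Neumann or Dirichlet
conditions. We say that {\em a priori bounds hold} if for every $A>0$ there exists
$C>0$ such that $\|u\|_{L^\infty(\Omega)}\le C$ for all coefficients with
$\|a_i\|_{L^\infty(\Omega)}\le A$ and all solutions $u\in W^{2,r}(\Omega;\R^m)$, $r>N$.

\begin{theorem}[A priori bounds]\label{thm.apr}
Fix $N\in\N$ and $q>0$. A priori bounds hold for all smooth bounded domains and all
systems satisfying Assumptions (A1)--(A2) if and only if $(N-2)q\le 2$ in the case of
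Neumann conditions, and if and only if $(N-1)q\le 2$ in the case of Dirichlet
conditions.
\end{theorem}

In terms of the total degree $1+q$, the thresholds are the Serrin exponent $N/(N-2)$ and
the Brezis--Turner exponent $(N+1)/(N-1)$ \cite{BrTu77}. The latter is known to be
critical for the boundedness of very weak solutions to scalar equations with a
measurable coefficient in front of the nonlinearity \cite{Sou05}. In Theorem
\ref{thm.apr}, all leading coefficients are constant.

Section \ref{sec.mat} contains three lemmas on matrices. Theorems \ref{thm.liou},
\ref{thm.opt}, and \ref{thm.apr} are proved in Sections \ref{sec.liou}, \ref{sec.opt},
and \ref{sec.apr}, respectively. A Liouville theorem for scalar inequalities is
recalled in Appendix \ref{sec.app}.


\section{Strictly semimonotone matrices}\label{sec.mat}

By restricting a vector to its support, we see that \eqref{1.ssm} fails if and only if
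there exist a nonempty set $I$ and $z\in\R^I$ such that
\begin{equation}\label{2.fail}
  z\ge 0,\quad z\neq 0,\quad B_Iz\le 0.
\end{equation}
The next two lemmas are standard facts from linear complementarity theory. We include
their short proofs.

\begin{lemma}\label{lem.pi}
Let $B$ satisfy \eqref{1.ssm} and let $I\neq\emptyset$. Then there exist $\pi_i\ge 0$,
$i\in I$, such that $\sum_{i\in I}\pi_ib_{ij}>0$ for all $j\in I$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of probability vectors in $\R^I$. Since \eqref{2.fail} has no
solution, the minimax theorem gives
$$
  \max_{\pi\in\Sigma}\min_{z\in\Sigma}\pi^TB_Iz
  = \min_{z\in\Sigma}\max_{i\in I}(B_Iz)_i>0.
$$
Any maximizer $\pi$ has the required property.
\end{proof}

\begin{lemma}\label{lem.min}
Suppose that $B$ does not satisfy \eqref{1.ssm}, while all its proper principal
submatrices do. Then either $Bz=0$ for some $z>0$, or $B$ is invertible and all entries
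of $B^{-1}$ are negative.
\end{lemma}

\begin{proof}
By assumption, there exists $z^0\ge 0$, $z^0\neq 0$, with $Bz^0\le 0$, and every vector
with these properties is positive. Suppose that $Bz^0\neq 0$. We claim that $By\le 0$
implies $y\ge 0$. Otherwise, there is $t>0$ such that $z^0+ty$ is nonnegative and has a
vanishing component. Since $B(z^0+ty)\le 0$, this vector is zero. Then
$Bz^0=-tBy\ge 0$ and hence $Bz^0=0$, a contradiction. The claim shows that $B$ is
injective and that every column $y$ of $-B^{-1}$ is nonnegative. As $y\neq 0$ and
$By\le 0$, it is positive.
\end{proof}

\begin{lemma}\label{lem.tri}
Let $b_{ii}>0$ for all $i$ and $b_{ij}\ge 0$ for $i<j$. Then multiplying the components
$u_j$ by suitable positive constants transforms \eqref{1.eq} into a system whose matrix
satisfies \eqref{1.cop}.
\end{lemma}

\begin{proof}
The functions $\delta^{j/q}u_j$ solve \eqref{1.eq} with the matrix
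$(\delta^{-j}b_{ij})$. For $z\ge 0$ and $y_j=\delta^{-j/2}z_j$, we have
$$
  \sum_{i,j=1}^m\delta^{-j}b_{ij}z_iz_j
  \ge\sum_{i=1}^mb_{ii}y_i^2-\sum_{i>j}\delta^{(i-j)/2}|b_{ij}|y_iy_j.
$$
If $\delta>0$ is small, the right-hand side is positive for all $y\neq 0$.
\end{proof}


\section{Proof of Theorem \ref{thm.liou}}\label{sec.liou}

{\em Step 1: Nonexistence.}
Let Assumption (A2) hold and let $u$ be a nontrivial solution. By the strong maximum
principle, each component is either positive or identically zero. Let $I$ be the set
of indices of the positive components. We take $\pi_i$ from Lemma \ref{lem.pi},
normalized in such a way that the numbers $\theta_i=\pi_id_i$ add up to one, and set
$v=\prod_{i\in I}u_i^{\theta_i}$. We multiply
$$
  -\Delta\log u_i = |\na\log u_i|^2+\frac{1}{d_i}\sum_{j\in I}b_{ij}u_j^q
$$
by $\theta_i$, sum over $i\in I$, and use $\Delta v/v=\Delta\log v+|\na\log v|^2$.
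This gives \eqref{1.log} with sums over $I$. Since $v\le\max_{j\in I}u_j$, it follows
that
$$
  -\Delta v\ge\kappa v^{1+q},\quad\mbox{where }
  \kappa=\min_{j\in I}\sum_{i\in I}\pi_ib_{ij}>0.
$$
This contradicts Proposition \ref{prop.scalar} in the Appendix and proves part (i).

{\em Step 2: Reduction to a minimal matrix.}
Now let $b_{ii}\ge 0$ and suppose that Assumption (A2) fails. Setting some components
equal to zero, we may assume that $B$ is as in Lemma \ref{lem.min}. If $Bz=0$ for some
$z>0$, then $u_i=z_i^{1/q}$ is a constant solution. Otherwise, all entries of $B^{-1}$
are negative. Then $m\ge 2$, and $b_{11}>0$ by minimality. We set
$$
  J=\{2,\ldots,m\},\quad z=-B^{-1}e_1>0,\quad
  \Lambda=-\sum_{j\in J}b_{1j}z_j=1+b_{11}z_1.
$$
The matrix $B_J$ is invertible, because $\det B_J=(B^{-1})_{11}\det B\neq 0$. Since
$\Lambda\neq 0$, the space $Z=\{\eta\in\R^J:\sum_{j\in J}b_{1j}\eta_j=0\}$ is
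complementary to $\R z_J$.

{\em Step 3: The shadow problem.}
For $\eps\ge 0$, $a>0$, and small $\eta\in Z$, we solve the ordinary differential
equations
\begin{equation}\label{3.ode}
  -u_1''=u_1(Bu^q)_1,\quad -u_j''=\eps u_j(Bu^q)_j,\quad j\in J,
\end{equation}
with the initial data $u_1(0)=a$, $u_j(0)=(z_j+\eta_j)^{1/q}$, and $u'(0)=0$. If
$\eps=0$, the functions $u_j$, $j\in J$, are constant and
$$
  -u_1''=b_{11}u_1^{1+q}-\Lambda u_1.
$$
For $0<a<a_*:=(\Lambda/b_{11})^{1/q}$, the solution is positive and periodic, and the
first positive zero $T(a)$ of $u_1'$ is simple. Let $\mu(a)$ be the mean value of
$u_1^q$ over $(0,T(a))$. As $a\to a_*$, the orbit shrinks to the equilibrium and
$\mu(a)\to\Lambda/b_{11}>z_1$. As $a\to 0$, it approaches the homoclinic loop. Then
$T(a)\to\infty$, while the time spent above any fixed positive level stays bounded, so
$\mu(a)\to 0$. Hence, there exist $0<a_1<a_2<a_*$ with $\mu(a_1)<z_1<\mu(a_2)$.

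{\em Step 4: Large diffusion coefficients.}
Let $Q=[a_1,a_2]\times\{\eta\in Z:|\eta|\le r\}$, where $r>0$ is so small that
$z_J+\eta>0$ on $Q$. By the implicit function theorem, for small $\eps$ and
$(a,\eta)\in Q$, the function $u_1'$ has a zero $T=T(a,\eta,\eps)$ that is continuous
in its arguments and equals $T(a)$ for $\eps=0$. Moreover, $u>0$ on $[0,T]$. We define
$$
  F_j(a,\eta,\eps)=\frac{1}{Tu_j(0)}\int_0^Tu_j(Bu^q)_jdx,\quad j\in J.
$$
Because of $(Bz)_j=0$ for $j\in J$, we have
$$
  F(a,\eta,0)=B_J\bigg(\eta+\bigg(1-\frac{\mu(a)}{z_1}\bigg)z_J\bigg).
$$
This map does not vanish on $\pa Q$. Deforming $\mu$ linearly into the affine function
with the same values at $a_1$ and $a_2$, we see that its Brouwer degree is $\pm 1$.
Therefore, $F(\cdot,\cdot,\eps)$ has a zero in $Q$ for small $\eps>0$. At this zero,
\eqref{3.ode} gives $u'(T)=0$, and even reflection yields a positive periodic
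solution. As a function of $x_1$, it solves \eqref{1.eq} in $\R^N$ with $d_1=1$ and
$d_j=1/\eps$ for $j\in J$. This proves part (ii).


\section{Proof of Theorem \ref{thm.opt}}\label{sec.opt}

Part (i) follows from the identity
$$
  -\frac{\Delta(1+|x|^2)^{-a}}{(1+|x|^2)^{-a}}
  =\frac{2a(N-2-2a)}{1+|x|^2}+\frac{4a(a+1)}{(1+|x|^2)^2},
$$
which was used for a scalar equation with two powers in \cite{LiNi88}. Taking $a=1/q$
and $a=2/q$, we find that
\begin{equation}\label{4.expl}
  u_1=(1+|x|^2)^{-1/q},\quad u_2=(1+|x|^2)^{-2/q}
\end{equation}
solve \eqref{1.eq} with
$$
  B=\frac{2}{q^2}\begin{pmatrix}(N-2)q-2 & 2(q+1)\\ 2((N-2)q-4) & 4(q+2)\end{pmatrix}.
$$
If $(N-2)q>2$, Lemma \ref{lem.tri} applies. We turn to part (ii) and assume for the rest
of this section that $(N-1)q>2$.

{\em Step 1: Transformation to a sphere.}
Let $n=N+2$. We write the points of $\R^n$ as $(x',\zeta)\in\R^{N-1}\times\R^3$ and
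identify $\R^n\cup\{\infty\}$ with the $n$-dimensional unit sphere $S$ by stereographic
projection. A function on $S$ is called {\em invariant} if it is unchanged under
orthogonal transformations of $\zeta$. Setting $x_N=|\zeta|$, we regard it as a
function on the compact space $\cM=\overline{\R^N_+}\cup\{\infty\}$. Integrals over $S$
refer to the round volume. We introduce
$$
  L=-\Delta_S+\frac{n(n-2)}{4},\quad \sigma=\frac{2}{1+|x|^2},\quad
  \omega=x_N\sigma^{N/2},\quad \rho=\frac{\omega^q}{\sigma^2}.
$$
Invariant functions satisfy $\Delta_{\R^n}f=x_N^{-1}\Delta(x_Nf)$. Together with the
conformal covariance $-\Delta_{\R^n}(\sigma^{N/2}f)=\sigma^{2+N/2}Lf$, this gives
\begin{equation}\label{4.conf}
  -\Delta(\omega f)=\sigma^2\omega Lf\quad\mbox{in }\R^N_+.
\end{equation}
Thus, $u_i=\omega f_i$ solves \eqref{1.eq} with $d_i=1$ if
\begin{equation}\label{4.sys}
  Lf_i=\rho f_i\sum_jb_{ij}f_j^q\quad\mbox{on }S.
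\end{equation}
The weight $\rho$ is smooth and positive in $\R^N_+$ and locally H\"older continuous in
$\R^n$. Near the point $\infty$, it is bounded by
$C\operatorname{dist}_S(\cdot,\infty)^{(N-1)q-4}$. Since $(N-1)q>2$, it follows that
\begin{equation}\label{4.rho}
  \rho\in L^p(S)\quad\mbox{for some }p\in(n/2,n).
\end{equation}
This is the only place where the condition on $q$ enters. By Schauder theory, a
positive invariant solution $f_i\in W^{2,p}(S)$ to \eqref{4.sys} belongs to $C^2(\R^n)$,
and $u_i=\omega f_i$ has the properties stated in the theorem. In view of Lemma
\ref{lem.tri}, it suffices to find such a solution for a matrix with a positive
diagonal and nonnegative entries above the diagonal.

We fix $0<\gamma<2-n/p$ and the ball $D=D_1(2e_N)$, and we use the Banach spaces
$$
  X=C(\cM),\quad X^\gamma=X\cap C^\gamma(S),\quad
  Y=\{f\in X^\gamma:f|_{\overline{D}}\in C^2(\overline{D})\}.
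$$
The subscript $+$ indicates the subset of strictly positive functions. By
\eqref{4.rho}, the embedding $H^1(S)\hookrightarrow L^2(\rho)$ is compact, and the
operator $K\psi=L^{-1}(\rho\psi)$ is compact from $X$ to $X^\gamma$.

\begin{lemma}\label{lem.E}
For $W\in X$ and $h\in X_+$, there is exactly one pair $t=t(W,h)\in\R$,
$f=E(W,h)\in X_+\cap W^{2,p}(S)$ such that
$$
  Lf=\rho(W+th)f,\quad\max f=1.
$$
It holds that
\begin{equation}\label{4.ray}
  t(W,h)=\min\bigg\{\int_S\Big(|\na\varphi|^2+\frac{n(n-2)}{4}\varphi^2
  -\rho W\varphi^2\Big):\varphi\in H^1(S),\ \int_S\rho h\varphi^2=1\bigg\}.
\end{equation}
The map $E$ is continuous from $X\times X_+$ to $X^\gamma$ and from
$X^\gamma\times X_+^\gamma$ to $Y$. In both cases, it maps bounded sets on which $h$ is
bounded away from zero to relatively compact sets.
\end{lemma}

\begin{proof}
Since $|W|\le Ch$ and $H^1(S)\hookrightarrow L^2(\rho)$ is compact, the minimum is
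attained at a nonnegative function. The potential $\rho(W+th)$ belongs to $L^p(S)$ with
$p>n/2$. Hence, nontrivial nonnegative solutions are continuous and positive, by local
boundedness, H\"older regularity, and Harnack's inequality \cite{Sta65}, and they
belong to $W^{2,p}(S)$. Consequently, the lowest eigenvalue is simple and its
eigenfunction is invariant. No other eigenvalue has a positive eigenfunction, by
orthogonality in $L^2(\rho h)$.

On the bounded sets in question, $t$ is bounded by \eqref{4.ray}. The identity
$f=K((W+th)f)$ then gives compactness in $X^\gamma$. If $W$ and $h$ are bounded in
$X^\gamma$, interior Schauder estimates give a bound in $C^{2,\gamma}(\overline{D})$ and
hence compactness in $Y$. Along a convergent sequence of data, every limit point of $f$
is a nonnegative eigenfunction with maximum one. So continuity follows from uniqueness.
\end{proof}

{\em Step 2: Chains of eigenfunctions.}
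A {\em chain} is a finite family of real numbers $\beta_{kl}$, where $N+2\le k\le\ell$
and $0\le l<k$. Given $g=(g_0,\ldots,g_{N+1})\in X_+^{N+2}$, it defines the functions
\begin{equation}\label{4.chain}
  f_k=g_k\quad\mbox{for }k\le N+1,\qquad
  f_k=E\bigg(\sum_{l<k}\beta_{kl}f_l^q,\,g_0^q\bigg)\quad\mbox{for }N+2\le k\le\ell,
\end{equation}
which depend continuously on $g$. Let $\cS(g)$ be the closure in $X$ of the set of all
linear combinations $\sum_k\alpha_kf_k^q$, taken over all chains. This is a linear
space, since two chains can be concatenated. It has the property
\begin{equation}\label{4.closed}
  E(W,h)^q\in\cS(g)\quad\mbox{for all }W,h\in\cS(g)\mbox{ with }h>0.
\end{equation}
Indeed, $E(W,h)=E(W',g_0^q)$ with $W'=W+t(W,h)h\in\cS(g)$. We approximate $W'$ by finite
linear combinations, add one element to the corresponding chains, and use the
continuity of $E$.

We call $g$ {\em exposing} if there is an open ball $D'\subset\R^N_+$ such that for every
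$y\in D'$, some linear combination $W_y$ of $g_0^q,\ldots,g_{N+1}^q$ satisfies
\begin{equation}\label{4.peak}
  W_y(y)=0,\quad W_y<0\quad\mbox{on }\cM\setminus\{y\}.
\end{equation}
Such potentials produce eigenfunctions that concentrate at $y$.

\begin{lemma}\label{lem.conc}
Let $y\in\R^N_+$, let $W_y\in X$ satisfy \eqref{4.peak}, and set
$f_\lambda=E(\lambda W_y,h)$ with $h\in X_+$. Then, for all $\psi\in X$,
$$
  \lim_{\lambda\to\infty}\frac{\int_S\rho f_\lambda^q\psi}{\int_S\rho f_\lambda^q}
  =\psi(y).
$$
\end{lemma}

\begin{proof}
We write $D_r=D_r(y)$ and $t_\lambda=t(\lambda W_y,h)$. Invariant test functions
supported in $D_r$ show that $0<t_\lambda\le C(r)+C\lambda\sup_{D_r}|W_y|$ for all small
$r$. Hence, $t_\lambda=o(\lambda)$. Fix $\delta>0$ with
$\overline{D}_{4\delta}\subset\R^N_+$. For large $\lambda$, we have
$\lambda W_y+t_\lambda h\le-c\lambda$ on $\cM\setminus D_\delta$. In particular,
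$Lf_\lambda\le 0$ on this set, and the weak maximum principle gives
$$
  M(r):=\max_{\cM\setminus D_r}f_\lambda=\max_{\pa D_r}f_\lambda,\quad
  \delta\le r\le 4\delta.
$$
By \eqref{4.conf}, the function $v=\omega f_\lambda$ satisfies $\Delta v\ge c\lambda v$
in $D_{4\delta}\setminus\overline{D}_\delta$. For $x\in\pa D_{3\delta}$, we compare $v$
in $D_\delta(x)$ with the radial solution to $\Delta\varphi=c\lambda\varphi$ that equals
one on the boundary. Its value at the center tends to zero, so
$M(3\delta)\le o(1)M(2\delta)$. For $x\in\pa D_{2\delta}$, the function $v$ is
subharmonic in $D_\delta(x)$. The local maximum estimate \cite[Theorem 9.20]{GiTr01},
which holds for every $q>0$, yields $v(x)^q\le C\int_{D_\delta(x)}v^qdx$. We infer that
$$
  M(3\delta)^q\le o(1)\int_S\rho f_\lambda^q\quad\mbox{as }\lambda\to\infty.
$$
Since $\rho$ is integrable, the share of $\int_S\rho f_\lambda^q$ coming from
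$\cM\setminus D_{3\delta}$ tends to zero. As $\delta$ can be arbitrarily small, the
lemma follows.
\end{proof}

{\em Step 3: Density of the generated potentials.}
The following lemma is the core of the construction.

\begin{lemma}\label{lem.dense}
If $g\in X_+^{N+2}$ is exposing, then $\cS(g)=X$.
\end{lemma}

\begin{proof}
Let $F=E(0,g_0^q)$. Then $LF=\rho W_0F$, where $W_0$ is a multiple of $g_0^q$, and
$F^q\in\cS(g)$. Hence, $\cA=F^{-q}\cS(g)$ is a closed subspace of $X$ that contains the
constants. We have to show that $\cA=X$.

Let $\cH$ be the space of invariant functions in $L^2(\rho F^{q+2})$, and let
$\langle\psi\rangle$ be the mean value of $\psi$ with respect to this weight. For
$\psi\in\cH$, we define $\phi=T\psi$ as the weak solution to
\begin{equation}\label{4.T}
  -\diver_S(F^2\na\phi)=\rho F^{q+2}(\psi-\langle\psi\rangle),\quad
  \langle\phi\rangle=0.
\end{equation}
The operator $T$ is compact and self-adjoint on $\cH$, and its kernel consists of the
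constants. In view of $-\diver_S(F^2\na\phi)=F(L-\rho W_0)(F\phi)$, the differential
equation in \eqref{4.T} is equivalent to
\begin{equation}\label{4.TK}
  F\phi=K\big(W_0F\phi+F^{q+1}(\psi-\langle\psi\rangle)\big).
\end{equation}

{\em (a) The operator $T$ is bounded on $X$, and $T^k:\cH\to X$ is bounded for some
$k\in\N$.}
The Green function $\Gamma$ of $L$ is bounded by $C\operatorname{dist}_S^{2-n}$. By
\eqref{4.rho} and H\"older's inequality, $\sup_x\int_S\Gamma(x,\cdot)^s\rho<\infty$ for
some $s>1$. Young's inequality for integral operators shows that $K$ is bounded from
$L^r(\rho)$ to $L^{\tilde r}(\rho)$ if $0\le 1/r-1/\tilde r\le 1-1/s$. Starting from
$\phi\in\cH$ and using \eqref{4.TK} finitely many times, we obtain the same mapping
property for $T$ when $r\ge 2$. Since $K$ maps bounded invariant functions into $X$,
the claim follows.

{\em (b) The space $\R+T^k(X)$ is dense in $X$.}
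The set $\rho X$ contains $C_c(\R^N_+)$, so it is dense in the invariant functions of
$L^p(S)$. Therefore, $K(X)$ is dense in the invariant functions of $W^{2,p}(S)$ and
hence in $X$. If $F\phi=K\psi$ with $\psi\in X$, then
$-\diver_S(F^2\na\phi)=\rho F(\psi-W_0F\phi)$, which means that $\phi\in\R+T(X)$. Thus,
$\R+T(X)$ is dense. The claim follows by induction, since $T$ is bounded on $X$ and
annihilates the constants.

{\em (c) It holds that $T(\cA)\subset\cA$.}
Let $\psi\in\cA$. For $\tau\in\R$, we write $E(W_0+\tau F^q\psi,F^q)$ as a positive
multiple of $F\phi_\tau$, where $\langle\phi_\tau\rangle=1$. Then $\phi_\tau^q\in\cA$ by
\eqref{4.closed}, and $\phi_\tau\to 1$ in $X$ as $\tau\to 0$ by Lemma \ref{lem.E}.
The eigenvalue equation reads
$$
  -\diver_S(F^2\na\phi_\tau)=\rho F^{q+2}(\tau\psi+t_\tau)\phi_\tau,
$$
and integration gives $t_\tau=-\tau\langle\psi\phi_\tau\rangle$. Consequently,
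$$
  \frac{\phi_\tau-1}{\tau}=T\big((\psi-\langle\psi\phi_\tau\rangle)\phi_\tau\big)
  \to T\psi\quad\mbox{in }X.
$$
Hence, $qT\psi=\lim_{\tau\to 0}(\phi_\tau^q-1)/\tau$ belongs to $\cA$.

{\em (d) The space $\cA$ is dense in $\cH$.}
Suppose that its orthogonal complement is nontrivial. By (c), this complement is
invariant under $T$, so it contains an eigenfunction $\phi\neq 0$, $T\phi=\nu\phi$.
We have $\nu\neq 0$, since $\phi$ is orthogonal to the constants, and $\phi\in X$ by
(a). Let $y\in D'$ and $f_\lambda=E(\lambda W_y,g_0^q)$. By \eqref{4.closed},
$(f_\lambda/F)^q\in\cA$, which implies that
$$
  \int_S\rho f_\lambda^qF^2\phi=0\quad\mbox{for all }\lambda>0.
$$
Lemma \ref{lem.conc} gives $\phi(y)=0$. Thus, $v=\omega F\phi$ vanishes on $D'$. By
\eqref{4.conf} and \eqref{4.TK}, it solves
$$
  -\Delta v=\omega^q(W_0+\nu^{-1}F^q)v\quad\mbox{in }\R^N_+.
$$
A function $v\in H^2_{\rm loc}$ that satisfies $|\Delta v|\le C|v|$ in a connected open
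set and vanishes on a ball is identically zero \cite[Theorem XIII.63]{ReSi78}. Hence,
$\phi=0$, which is a contradiction.

We conclude from (a), (c), and (d) that $T^k(\cH)\subset\cA$. By (b), the closed space
$\cA$ equals $X$.
\end{proof}

{\em Step 4: A reference configuration.}
Let $x^0=2e_N$ be the center of $D$. We set $\Theta_0=0$ and choose
$\Theta_1,\ldots,\Theta_{N+1}\in C_c^\infty(\R^N_+)$ such that
$$
  \Theta_j=x_j-x_j^0\quad(j=1,\ldots,N),\qquad\Theta_{N+1}=1-|x-x^0|^2
  \quad\mbox{in }D,
$$
and $\Theta_{N+1}\le 0$ outside $D$. The functions $\hat f_0=E(0,1)$ and
$\hat g_0=E(0,\hat f_0^q)$ are smooth in $\R^N_+$. For small $s>0$ and
$j=0,\ldots,N+1$, we define
$$
  \hat g_j=\kappa_j\hat g_0(1+s\Theta_j)^{1/q},\quad
  \hat V_j=\frac{L\hat g_j}{\rho\hat g_j},
$$
where $\kappa_j>0$ is chosen such that $\max\hat g_j=1$. The function $\hat V_j$ is
smooth in $\R^N_+$ and equals $t(0,\hat f_0^q)\hat f_0^q>0$ outside the support of
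$\Theta_j$. We fix $s$ so small that all $\hat V_j$ are positive. Then
$\hat f_j=(\hat V_j/\max\hat V_j)^{1/q}$ is smooth in $\R^N_+$ and is a multiple of
$\hat f_0$ outside the support of $\Theta_j$. Therefore,
$\hat W_j=L\hat f_j/(\rho\hat f_j)$ belongs to $X$, and
\begin{equation}\label{4.ref}
  \hat f_j=E(\hat W_j,h)\quad\mbox{for every }h\in X_+,\qquad
  \hat g_j=E(0,\hat f_j^q).
\end{equation}

\begin{lemma}\label{lem.open}
There is a closed ball $\cO\subset Y^{N+2}$ centered at $\hat g$ such that every
$g\in\cO$ is exposing and satisfies $g_j\ge c>0$ for all $j$.
\end{lemma}

\begin{proof}
If $g$ is close to $\hat g$, the functions
$\vartheta_j=s^{-1}((g_j/(\kappa_jg_0))^q-1)$ are close to $\Theta_j$ in $X$ and in
$C^2(\overline{D})$. For $y$ close to $x^0$, the vectors $\na\vartheta_j(y)$,
$j=1,\ldots,N$, are close to the standard basis, and $\na\vartheta_{N+1}(y)$ is small.
Hence, there is a small $\xi\in\R^N$ such that
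$$
  P=\vartheta_{N+1}+\sum_{j=1}^N\xi_j\vartheta_j
$$
satisfies $\na P(y)=0$. The function $P$ is close to $\Theta_{N+1}$. So it is strictly
concave on $\overline{D}$, $P(y)>1/2$, and $P<1/2$ on $\cM\setminus D$. Then
$W_y=g_0^q(P-P(y))$ is a linear combination of the $g_j^q$ that satisfies
\eqref{4.peak}.
\end{proof}

{\em Step 5: Choice of the coefficients.}
The closure of $\{g_0^q:g\in\cO\}$ in $X$ is a compact subset of $X_+$. By
\eqref{4.ref} and Lemma \ref{lem.E}, there exists $0<\eta<t(0,1)$ such that
\begin{equation}\label{4.image}
  \big(E(V_j,E(W_j,g_0^q)^q)\big)_{j=0,\ldots,N+1}\in\cO
\end{equation}
and $E(W_j,g_0^q)\ge\hat f_j/2$, whenever
\begin{equation}\label{4.eta}
  g\in\cO,\quad\|V_j\|_{X^\gamma}\le\eta,\quad\|W_j-\hat W_j\|_X\le\eta
  \quad\mbox{for all }j.
\end{equation}
Again by Lemma \ref{lem.E}, the set of all tuples \eqref{4.image} subject to
\eqref{4.eta} is relatively compact in $Y^{N+2}$. Its closed convex hull $\cC$ is a
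compact convex subset of $\cO$.

Let $g\in\cC$. By Lemmas \ref{lem.dense} and \ref{lem.open}, there is a chain such that
each $\hat W_j$ differs from a linear combination of the functions $f_l(g)^q$ by less
than $\eta/2$. The same chain and the same coefficients work in a neighborhood of $g$.
We cover $\cC$ by finitely many of these neighborhoods, concatenate the chains, and use
a partition of unity. This gives a single chain $(\beta_{kl})_{k\le\ell}$ and continuous
functions $\alpha_{jl}:\cC\to\R$ such that
\begin{equation}\label{4.approx}
  \bigg\|\sum_{l\le\ell}\alpha_{jl}(g)f_l(g)^q-\hat W_j\bigg\|_X\le\frac{\eta}{2}
  \quad\mbox{for all }g\in\cC,\ j=0,\ldots,N+1.
\end{equation}
We append $N+2$ elements with the indices $k(j)=\ell+1+j$ to this chain by setting
$\beta_{k(j),l}=\alpha_{jl}(g)$ for $l\le\ell$ and $\beta_{k(j),l}=0$ for $l>\ell$. The
indices now run from $0$ to $m-1$, where $m=\ell+N+3$.

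{\em Step 6: Fixed-point argument.}
It remains to close the system and to create a positive diagonal. Let $\mathcal{B}$ be
the set of tuples $w=(w_{N+2},\ldots,w_{m-1})$ with $\|w_k\|_X\le 1$. For $\eps>0$ and
$(g,w)\in\cC\times\mathcal{B}$, we set $f_k^\eps=g_k$ for $k\le N+1$ and define
successively
\begin{align*}
  f_k^\eps &= E\bigg(\sum_{l<k}\beta_{kl}(f_l^\eps)^q+\eps w_k,\,g_0^q\bigg),
  && k=N+2,\ldots,m-1, \\
  \tilde g_j &= E\big(\eps g_j^q,(f_{k(j)}^\eps)^q\big), && j=0,\ldots,N+1.
\end{align*}
Since $E$ is continuous and $\cC$ is compact, $f_l^\eps\to f_l(g)$ in $X$ as
$\eps\to 0$, uniformly in $(g,w)$. By \eqref{4.approx}, we can therefore fix $\eps>0$ so
small that
$$
  V_j=\eps g_j^q,\quad W_j=\sum_{l\le\ell}\alpha_{jl}(g)(f_l^\eps)^q+\eps w_{k(j)}
$$
satisfy \eqref{4.eta} for all $(g,w)\in\cC\times\mathcal{B}$. Then $\tilde g\in\cC$. As
$0<f_k^\eps\le 1$ for $k\ge N+2$, the map
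$$
  (g,w)\mapsto\big(\tilde g,((f_k^\eps)^q)_{k\ge N+2}\big)
$$
sends the closed convex set $\cC\times\mathcal{B}$ into itself. It is continuous and has
a relatively compact image by Lemma \ref{lem.E}. Schauder's theorem provides a fixed
point. Dropping the superscript $\eps$, we obtain $f_0,\ldots,f_{m-1}\in X_+$ and real
numbers $t_k$ such that
\begin{align*}
  Lf_j &= \rho f_j\big(\eps f_j^q+t_jf_{k(j)}^q\big), && j=0,\ldots,N+1, \\
  Lf_k &= \rho f_k\bigg(t_kf_0^q+\sum_{l<k}\beta_{kl}f_l^q+\eps f_k^q\bigg),
  && k=N+2,\ldots,m-1.
\end{align*}
All coefficients are constants, since $\alpha_{jl}$ is evaluated at the fixed point.
For $j\le N+1$, it follows from $\|\eps f_j^q\|_X\le\eta<t(0,1)$ and \eqref{4.ray} that
$t_j>0$. Thus, we have solved \eqref{4.sys} for a matrix whose diagonal entries equal
$\eps$ and whose entries above the diagonal are nonnegative. By Step 1, the proof of
Theorem \ref{thm.opt} is complete.


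\section{A priori bounds}\label{sec.apr}

We now prove Theorem \ref{thm.apr}.

{\em Step 1: Sufficiency.}
We apply the rescaling method of \cite{GiSp81}. Suppose that $u^k$ are solutions to
\eqref{1.bvp} with uniformly bounded coefficients $a_i^k$ such that
$M_k=\max_i\|u_i^k\|_{L^\infty(\Omega)}\to\infty$. Let this maximum be attained at $x_k$
and set
$$
  v^k(y)=M_k^{-1}u^k(x_k+M_k^{-q/2}y).
$$
Then $0\le v_i^k\le 1$ and $\max_iv_i^k(0)=1$. The function $v^k$ solves \eqref{1.bvp} in
the rescaled domain with the coefficients $M_k^{-q}a_i^k$, which tend to zero
uniformly. We flatten the boundary if necessary and use the interior and boundary
$W^{2,r}$ estimates. A subsequence then converges locally in $C^1$, up to the boundary,
to a nontrivial solution to \eqref{1.eq} in $\R^N$ or in a half-space with the same
boundary condition. The limit is classical by Schauder theory. In the Neumann case,
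even reflection extends a half-space solution to $\R^N$. In the stated ranges of $q$,
this contradicts Theorem \ref{thm.liou}(i).

{\em Step 2: Necessity for Neumann conditions.}
Let $\chi$ be a smooth radial function with $0\le\chi\le 1$ that equals one on $D_1(0)$
and is supported in $D_2(0)$. If $u$ solves \eqref{1.eq} with $d_i=1$, so does
$u^\lambda(x)=\lambda^{2/q}u(\lambda x)$ for $\lambda\ge 1$. Let $(N-2)q>2$ and
$\Omega=D_3(0)$. We take $u$ from \eqref{4.expl}, whose matrix satisfies
\eqref{1.ssm}, and define
$$
  \tilde u_i=\chi u_i^\lambda+(1-\chi)\kappa_i,\quad\mbox{where }
  \kappa_1=1,\ \kappa_2=\lambda^{-2/q}.
$$
On $\{1\le|x|\le 2\}$, the functions $u_i^\lambda/\kappa_i=(\lambda^{-2}+|x|^2)^{-i/q}$
are bounded in $C^2$ and bounded away from zero, uniformly in $\lambda$. Hence,
\begin{equation}\label{5.out}
  |\Delta\tilde u_i|\le C\tilde u_i,\quad 0<\tilde u_i\le C
  \quad\mbox{in }\Omega\setminus D_1(0).
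\end{equation}
The coefficients $a_i=-\Delta\tilde u_i/\tilde u_i-(B\tilde u^q)_i$ vanish in $D_1(0)$,
so they are bounded uniformly in $\lambda$. The function $\tilde u$ solves the Neumann
problem for \eqref{1.bvp}, and $\tilde u_i(0)=\lambda^{2/q}\to\infty$.

{\em Step 3: Necessity for Dirichlet conditions.}
Let $(N-1)q>2$ and let $u$ be the solution from Theorem \ref{thm.opt}(ii). We choose a
smooth bounded domain $\Omega\subset\R^N_+$ that coincides with $\R^N_+$ in $D_3(0)$.
With its first Dirichlet eigenfunction $\varphi>0$, we set
$$
  \tilde u_i=\chi u_i^\lambda+(1-\chi)\kappa\varphi,\quad
  \kappa=\lambda^{2/q+1-N}\le 1.
$$
The function $\psi_i=u_i^\lambda/x_N$, regarded as an invariant function on $\R^{N+2}$,
satisfies $c\kappa\le\psi_i\le C\kappa$ and $|\Delta_{\R^{N+2}}\psi_i|\le C\kappa$ for
$1/2<|x|<3$. The interior gradient estimate gives $|\na\psi_i|\le C\kappa$ for
$1\le|x|\le 2$. Since $\chi$ is radial, we have $|\pa\chi/\pa x_N|\le Cx_N$, and therefore
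$$
  |\Delta(\chi u_i^\lambda)|\le C\kappa x_N\quad\mbox{in }\Omega\cap\{1\le|x|\le 2\}.
$$
On the same set, $|\Delta((1-\chi)\varphi)|\le Cx_N$, because $\varphi$ is smooth and
vanishes on the flat boundary, and $\varphi\ge cx_N$ by Hopf's lemma. Thus,
\eqref{5.out} holds again. With $a_i$ defined as before, $\tilde u$ solves the Dirichlet
problem for \eqref{1.bvp} with uniformly bounded coefficients, while
$\tilde u_i(e_N/\lambda)=\lambda^{2/q}u_i(e_N)\to\infty$. This ends the proof.


\begin{appendix}
\section{Auxiliary result}\label{sec.app}

The following statement is classical; see \cite{Gid80} for the whole space and
\cite{ArSi11,BCN94} for the half-space. We give a proof for convenience.

\begin{proposition}[Scalar inequality]\label{prop.scalar}
Let $\kappa,q>0$. The inequality $-\Delta v\ge\kappa v^{1+q}$ has no positive solution
$v\in C^2(\Omega)$ if $\Omega=\R^N$ and $(N-2)q\le 2$, or if $\Omega=\R^N_+$ and
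$(N-1)q\le 2$.
\end{proposition}

\begin{proof}
Positive superharmonic functions on $\R$ or $\R^2$ are constant, which settles these
cases. Otherwise, we set $k=N-2$ and $H(y)=1$ in the whole space, and $k=N-1$ and
$H(y)=y_N$ in the half-space. Let
$$
  U_R=D_{R/2}(Re_N),\quad J(R)=\int_{\Omega\cap D_R(0)}Hv^{1+q}dy.
$$
The Green function of $\Omega$ is at least $cR^{-k}H(y)$ for $x\in U_R$ and $|y|<R/4$.
Since $v$ dominates the Green potential of $\kappa v^{1+q}$, we have
$\inf_{U_R}v\ge cR^{-k}J(R/4)$. Testing the inequality with the first Dirichlet
eigenfunction of $U_R$ gives $\inf_{U_R}v^q\le CR^{-2}$. As $kq\le 2$, it follows that
$J$ is bounded. On the other hand, $v\ge cR^{-k}$ in $U_R$ for $R\ge 4$, and hence
$$
  \int_{U_R}Hv^{1+q}dy\ge cR^{2-kq}\ge c.
$$
The balls $U_R$ with $R=4^j$, $j\in\N$, are disjoint. So $J$ is unbounded, a
contradiction.
\end{proof}

\end{appendix}


\end{document}
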